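\documentclass[11pt,letterpaper]{article}
\usepackage{parskip,times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\title{Exact simulation from a prespecified marginal structural model with an additive or Cox conditional hazard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulation studies of marginal structural models (MSMs) for a time-to-event outcome need data for which the MSM is known to hold. An additive conditional hazard is known to give an additive MSM, but the parameters of that MSM cannot be chosen directly, and the argument fails for the Cox model. Copula methods allow the MSM to be chosen, but do not produce a chosen additive or Cox conditional model. We show that the MSM and the conditional covariate effects can both be prescribed, and that the data can be generated without approximation using only forward simulation of the covariates. An additive conditional hazard is compatible with an MSM exactly when one inequality holds. A Cox conditional hazard, with baseline specific to the treatment history, is compatible with every MSM. In the Cox case we determine when exact simulation is possible. Over a convex class of covariate distributions it is possible for every MSM if and only if the log relative risks are tight. If the relative risks vary by a factor of at most $\kappa$, then on average $O(\kappa^2)$ auxiliary covariate paths per individual suffice, and this order is optimal in the worst case. If only tail bounds are known and the relative risks may be unbounded, the expected number of paths must be infinite.
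\end{abstract}

\section{Introduction}

Marginal structural models (MSMs) describe how survival would depend on a sequence of treatments if that sequence were imposed on a whole population. They are usually fitted by inverse probability of treatment weighting or by the g-formula \citep{Robins}. To compare these methods by simulation, one would like to choose the MSM and also the conditional hazard model on which a g-formula analysis relies. This is difficult because data are generated from conditional distributions, while the MSM constrains an average over the covariate histories of survivors.

\citet{Keogh} worked from the conditional model to the marginal one. Extending a result of \citet{MV}, they showed that an additive conditional hazard gives an additive MSM, and that a conditional Cox model does not in general give a Cox MSM. The coefficients of their MSM are outputs of the procedure, and usually have to be approximated by a further simulation. Earlier constructions for Cox MSMs restrict the covariate process or its effect on survival \citep{HD,YT}.

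More recent methods start from the MSM, following \citet{ED}. \citet{SK} and \citet{Seaman} link survival to a risk score through a copula. They need the distribution function of the score among survivors, which in general they estimate by Monte Carlo. \citet{Lin} obtain an exact algorithm from pair copulas and the conditional distribution functions of the covariates. They note that it is then difficult to impose Markov conditions, for example that the hazard depends on the current covariate value only. In neither approach does the user specify an additive or Cox conditional model.

In this paper the user specifies the MSM, the covariate and treatment processes, and the covariate part of an additive or Cox conditional hazard. Only the baseline hazard is left free. It is defined implicitly, and we show how to simulate from the resulting model exactly without calculating it. For the Cox model we give a necessary and sufficient condition for this to be possible, and upper and lower bounds on the cost that match in the range of the relative risks. To our knowledge these results are new. The main tool is a method for sampling from a density that depends analytically on an unknown distribution. It is related to the Bernoulli factories of \citet{KO}, \citet{NP} and \citet{PS}, which produce coins from finitely many coins of unknown bias.

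Section \ref{sec:setup} gives the set-up, and Section \ref{sec:link} determines which MSMs are compatible with each conditional model. The main results are in Section \ref{sec:main}. Section \ref{sec:alg} describes two simple algorithms, Section \ref{sec:ill} gives an illustration, and Section \ref{sec:disc} is a discussion. The longer proofs are in the Supplementary Materials, which follow the references.

\section{Longitudinal data and the target model}\label{sec:setup}

We use the setting of \citet{Keogh}. Covariates $L_k$ and then treatment $A_k$ are recorded at visits $k=0,\ldots,K$, and a bar denotes history. There is an unmeasured frailty $U$. The event time $T$ is censored at $K+1$. Among survivors, $L_k$ has an arbitrary distribution given $(\bar L_{k-1},\bar A_{k-1},U)$, and $A_k$ is generated from $(\bar L_k,\bar A_{k-1})$ and independent noise. The variables may be discrete or continuous, and may be vectors.

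For $k<t\le k+1$ we consider the two conditional hazards
\begin{align}
\lambda(t\mid\bar A_k,\bar L_k,U)&=\alpha(t,\bar A_k)+g(t,\bar A_k,\bar L_k,U),\label{eq:add}\\
\lambda(t\mid\bar A_k,\bar L_k,U)&=\lambda_0(t,\bar A_k)\,R_k .\label{eq:cox}
\end{align}
The user chooses the function $g$, or the relative risk $R_k\in(0,\infty)$ as a function of $(\bar A_k,\bar L_k,U)$. An example is $R_k=\exp(\beta_L^\top L_k+\beta_UU)$. The main effects of treatment are absorbed in $\alpha$ or $\lambda_0$, so (\ref{eq:cox}) is a Cox model stratified by treatment history.

Fix a treatment regime $\bar a$. A \emph{path} is a realisation of $(U,\bar L_K)$ generated with treatment held at $\bar a$ and with no events. Writing $E$ for expectation over paths, the g-formula for the counterfactual event time is
\begin{equation}\label{eq:g}
\Pr(T^{\bar a}>t)=E\exp\Big(-\int_0^t\lambda(u\mid\cdot)\,du\Big).
\end{equation}
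The target MSM is any non-negative integrable hazard $\mu(t)$ that depends on $\bar a$ only through treatments given before $t$. This includes Cox and Aalen MSMs with any chosen coefficients. Put
\[
S(t)=\exp\Big(-\int_0^t\mu(u)\,du\Big),\qquad s=S(K+1)>0 .
\]
The conditional model is \emph{compatible} with the MSM if (\ref{eq:g}) equals $S(t)$ for all $t$ and $\bar a$. We suppress $\bar a$ from now on. If the MSM conditions on baseline covariates, these are held fixed in the same way as $\bar a$.

\section{Link between conditional and marginal hazard models}\label{sec:link}

In the additive case we assume that $g$ is integrable along each path and has essential infimum zero at each time. If $g$ is bounded below, as it must be for a valid hazard, this is a normalisation of $\alpha$. Define
\[
G(t)=\int_0^tg(u)\,du,\qquad \bar g(t)=\frac{E\{g(t)e^{-G(t)}\}}{E\{e^{-G(t)}\}} .
\]
In the Cox case let $\nu$ be the distribution of $R=(R_0,\ldots,R_K)$, write $\nu(\phi)=\int\phi\,d\nu$, and put $W_j(\theta)=\exp(-\sum_{i\le j}\theta_iR_i)$ and $W_{-1}=1$. For $k<t\le k+1$ consider the equations
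\begin{equation}\label{eq:theta}
\nu\{W_j(\theta)\}=S\{\min(j+1,t)\},\qquad j=0,\ldots,k .
\end{equation}

\begin{theorem}\label{th:link}
(a) A non-negative hazard of the form (\ref{eq:add}) is compatible with the MSM if and only if $\bar g\le\mu$ almost everywhere, for each regime. In that case $\alpha=\mu-\bar g$.

(b) For every MSM and every distribution of $R$, the equations (\ref{eq:theta}) have a unique solution $\theta=\theta(t,\nu)$. There is a compatible hazard of the form (\ref{eq:cox}), and its baseline is given almost everywhere by
\begin{equation}\label{eq:base}
\lambda_0(t)=\frac{\mu(t)S(t)}{\nu\{R_kW_k(\theta)\}} .
\end{equation}
Both $\alpha(t)$ and $\lambda_0(t)$ depend only on treatments given before $t$.
\end{theorem}

\begin{proof}
(a) Tonelli's theorem gives $Ee^{-G(t)}=1-\int_0^tE\{g(u)e^{-G(u)}\}\,du$, so $Ee^{-G(t)}=\exp(-\int_0^t\bar g)$. By (\ref{eq:g}) the marginal hazard is $\alpha+\bar g$. The conditional hazard is non-negative exactly when $\alpha\ge0$.

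(b) Given $\theta_0,\ldots,\theta_{j-1}$, the function $\phi_j(c)=\nu(W_{j-1}e^{-cR_j})$ decreases continuously and strictly from $S(j)$ to $0$ on $[0,\infty)$. So (\ref{eq:theta}) determines the $\theta_j$ in turn. By (\ref{eq:g}), compatibility means that $\theta_j$ is the integral of $\lambda_0$ over $(j,\min(j+1,t)]$. On $(0,\infty)$ the function $\phi_k$ is smooth, with derivative $-\nu(R_kW_{k-1}e^{-cR_k})<0$. Hence $\theta_k=\phi_k^{-1}\{S(t)\}$ is continuous and non-decreasing in $t$, and locally absolutely continuous where $S(t)<S(k)$. It is therefore absolutely continuous, with derivative (\ref{eq:base}).

Both constructions use only the MSM and the distribution of the path up to time $t$, which proves the last statement.
\end{proof}

Theorem \ref{th:link} is elementary. Solving for an intercept so as to match a prescribed margin is the idea behind marginalised regression models \citep{Heagerty}, and a related inverse problem for killed diffusions is studied by \citet{EHW}. Uniqueness shows that the dependence of the baseline on treatment history cannot be chosen separately.

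Read in the direction $\mu=\alpha+\bar g$, part (a) is the result of \citet{Keogh}. In that direction the MSM may need interactions between treatments, even if none of the conditional models has any. For example, let $K=2$, $\alpha=1$ and $g(t)=L_2I(t>2)$, with binary covariates satisfying
\[
\Pr(L_1=1\mid a_0)=(1+a_0)/4,\qquad \Pr(L_2=1\mid L_1,a_1)=(1+L_1+a_1)/4 .
\]
For $t>2$ we have $\bar g(t)=pe^{2-t}/(1-p+pe^{2-t})$, where $p=(5+a_0+4a_1)/16$. This is strictly convex in $p$, so the coefficient of $a_0a_1$ in the MSM is positive. Prescribing $\mu$ avoids this problem.

We shall need the following continuity property. Distributions are given the topology of weak convergence.

\begin{lemma}\label{lem:cont}
The solution $\theta(t,\nu)$ is jointly continuous in $t\in(k,k+1]$ and $\nu$. So is $\nu\{R_kW_k(\theta)\}$, provided that $S(t)<S(k)$ or that the distributions are confined to a bounded set.
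\end{lemma}

\begin{proof}
Take a convergent sequence of pairs $(t,\nu)$, and suppose that $\theta_0,\ldots,\theta_{j-1}$ converge to their values at the limit. For each $c\ge0$ the integrands $W_{j-1}e^{-cR_j}$ are bounded by one and converge uniformly on compact sets, so $\phi_j(c)$ converges. The limit is strictly decreasing in $c$, so $\theta_j$ converges. The same argument applies to $R_kW_k$, which is bounded if $R_k$ is bounded or $\theta_k$ is bounded away from zero.
\end{proof}

\section{Exact simulation from MSMs}\label{sec:main}

\subsection{Exact samplers}

To simulate an individual, first generate $(U,\bar L_K,\bar A_K)$ ignoring events. Then set $\bar a=\bar A_K$, generate $T$ from the hazard in Theorem \ref{th:link}, and delete the visits after $T$. This is equivalent to sequential generation, because the probability of surviving to a visit depends only on earlier variables. The only difficult step is the generation of $T$, since $\alpha$ and $\lambda_0$ involve intractable expectations.

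Suppose that we can simulate paths, and know only that their distribution belongs to a class $\cP$. An \emph{exact sampler} for $\cP$ is a randomised procedure that takes the individual's own path as input, requests an almost surely finite number $N$ of further independent paths, and returns a censored event time. For every distribution in $\cP$ and every input in the permitted range, this time must have exactly the conditional hazard in Theorem \ref{th:link}. We measure cost by $N$, and treat real arithmetic and sampling from explicitly specified densities as exact.

A \emph{$p$-coin} is a Bernoulli variable with mean $p$. We use two published results, in which $p$ is unknown and independent $p$-coins are available.
\begin{itemize}
\item[(KO)] If $\varphi$ maps a closed subinterval of $(0,1)$ continuously into $(0,1)$, and $p$ lies in that subinterval, then a $\varphi(p)$-coin can be generated from almost surely finitely many $p$-coins \citep{KO}.
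\item[(H)] If $C>1$ and $\epsilon>0$ are known and $Cp\le1-\epsilon$, then a $Cp$-coin can be generated from at most $9.5\,C/\epsilon$ $p$-coins on average \citep[Theorem 1]{Huber}.
\end{itemize}

\subsection{Results using conditional additive hazard models}

\begin{theorem}\label{th:add}
Suppose that $g\le\gamma$ and $\bar g\le(1-\epsilon)\mu$ throughout $\cP$, where $\gamma,\epsilon>0$ are known. Then there is an exact sampler with $EN\le 9.5\,\gamma(K+1)/(\epsilon s)$. The conclusion that an exact sampler exists can fail if $\epsilon=0$.
\end{theorem}

\begin{proof}
Let $T$ be the smaller of two independent times, one with the individual's known hazard $g$ and one with hazard $\mu-\bar g$. The second is the first point retained when each point $t$ of a Poisson process of rate $\mu$ is deleted with probability $\bar g(t)/\mu(t)$.

To make this decision, draw paths, accepting each with probability $e^{-G(t)}$, until one is accepted. Then toss a $g(t)/\gamma$-coin using the accepted path. The result is a $\bar g(t)/\gamma$-coin, and the expected number of paths is $\exp(\int_0^t\bar g)\le1/s$. Multiply the success probability by $C=\gamma/\mu(t)$, using (H) if $C>1$ and an independent $C$-coin otherwise. This takes at most $9.5\,C/(\epsilon s)$ paths on average. Integrating against $\mu(t)\,dt$ gives the bound.

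For the last statement, take $K=0$ and let $g$ be a $p$-coin that is constant in time, with $p\in\{1/4,1/2\}$. Let $\mu$ be the function $\bar g$ for $p=1/2$. Both values of $p$ are compatible with $\mu$. An individual with $g=0$ can have an event when $p=1/4$, but not when $p=1/2$. No sampler can achieve this, because every finite sequence of paths has positive probability under both values.
\end{proof}

\subsection{Results using conditional Cox models}

A path now matters only through $R$. We regard $\cP$ as a class of distributions $\nu$ on $(0,\infty)^{K+1}$ and write $r$ for the individual's own value of $R$. The class is \emph{tight} if $\sup_{\nu\in\cP}\nu(\max_j|\log R_j|>y)\to0$ as $y\to\infty$. Let $\delta_y$ denote the point mass at $(y,\ldots,y)$.

\begin{theorem}\label{th:cox}
Let $\cP$ be a non-empty convex class.
\begin{enumerate}
\item[(a)] There is an exact sampler for every MSM if and only if $\cP$ is tight.
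\item[(b)] Suppose that all relative risks, including the individual's, are at most $h$, and that $\nu(\min_jR_j<h/\kappa)\le s/4$ for all $\nu\in\cP$. Then there is an exact sampler with
\[
EN\le c\,(K+1)^4\,\kappa^2\,s^{-3}
\]
for every $\nu$ and $r$, where $c$ is an absolute constant. If all relative risks lie in $[h/\kappa,h]$, then $s^{-3}$ can be replaced by $s^{-2}$.
\item[(c)] Let $K\ge1$ and let $\cP$ consist of all distributions on $[1,\kappa]^{K+1}$. For every sufficiently large $\kappa$ there are an MSM with $s\ge1/3$, a distribution $\nu\in\cP$ and an input $r\in[1,\kappa]^{K+1}$ for which every exact sampler has $EN\ge\kappa^2/40$.
\item[(d)] Suppose that $S(1)<1$ and $\nu\in\cP$, and that for arbitrarily large $y$ the class contains $(1-\epsilon)\nu+\epsilon\delta_y$ for some $\epsilon>0$, which may depend on $y$. Then every exact sampler has $EN=\infty$ when $r$ and the further paths are drawn from $\nu$.
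\end{enumerate}
\end{theorem}

Part (b) is proved in Sections \ref{A1} and \ref{A2}. The existence statement in (a) is proved in Section \ref{A3}, and the negative statements in Section \ref{A4}. For classes defined by tail bounds the theorem gives a complete classification.

\begin{corollary}\label{cor}
Let $\pi_+,\pi_-:[1,\infty)\to[0,1]$ be non-increasing. Let $\cP$ consist of all $\nu$ with $\nu(\max_jR_j>y)\le\pi_+(y)$ and $\nu(\min_jR_j<1/y)\le\pi_-(y)$ for all $y\ge1$. Exact samplers exist for every MSM if and only if $\pi_+$ and $\pi_-$ both tend to zero. They can all be chosen to have finite expected cost if and only if, in addition, $\pi_+(y)=0$ for some $y$.
\end{corollary}

\begin{proof}
The class is convex. It contains $\delta_1$, and also the mixtures of $\delta_1$ that give weight $\pi_+(y)$ to $\delta_y$ or weight $\pi_-(y)$ to $\delta_{1/y}$. So it is tight exactly when both functions tend to zero. Now apply parts (a), (b) and (d).
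\end{proof}

\subsection{Summary}

An additive conditional model can be combined with any MSM whose hazard is large enough, and a Cox conditional model with any MSM at all. With bounded covariate effects, and a margin in the additive case, the combination can be simulated exactly with a polynomial expected number of paths. Some prior knowledge of the tails of the relative risks is indispensable. For fixed $K\ge1$ and survival probabilities of at least $1/3$, the optimal worst-case cost is of order $\kappa^2$.

\section{Simulation algorithms}\label{sec:alg}

The sampler in Theorem \ref{th:cox}(b) is designed for its order of growth, and our proof gives a very large constant $c$. We now give two algorithms for the Cox case that are easy to program. Write $R(t)=R_k$ and $r(t)=r_k$ for $k<t\le k+1$.

\subsection{A recursive algorithm for bounded relative risks}\label{sec:rec}

Rescale the relative risks to lie in $[1/\kappa,1]$, where $\kappa>1$. The following three routines call one another with independent randomness. The second is a version of the two-coin method of \citet{GLR}.
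\begin{enumerate}
\item \textsc{Follow}$(r,t)$. Generate a Poisson process of rate $\kappa\mu(u)r(u)$ on $(0,t)$. Call \textsc{Coin}$(u)$ at its points in increasing order, and return the first point at which it succeeds. If there is none, report survival.
\item \textsc{Coin}$(t)$. With probability $1/\kappa$, succeed. Otherwise obtain $R$ from \textsc{Survivor}$(t)$ and fail with probability $\{\kappa R(t)-1\}/(\kappa-1)$. Repeat until a decision is reached.
\item \textsc{Survivor}$(t)$. Draw new paths $R$ until \textsc{Follow}$(R,t)$ reports survival, and return that path.
\end{enumerate}

\begin{proposition}\label{pr:rec}
\textsc{Follow}$(r,K+1)$ is an exact sampler, and $EN\le(\kappa-1)(s^{-\kappa}-1)$.
\end{proposition}

\begin{proof}
We first show termination. Obtain each Poisson process by thinning one of rate $\kappa\mu$. A call of \textsc{Survivor} ends no later than the first trial for which that larger process is empty, which takes at most $s^{-\kappa}$ trials on average. A call of \textsc{Coin} ends no later than the first occurrence of its event of probability $1/\kappa$. By Wald's identity, the calls of \textsc{Coin} are dominated by a branching process in which a call at $t$ has offspring at times $u<t$ with mean intensity at most $\kappa^2s^{-\kappa}\mu(u)$. The expected size of generation $l$ is at most $\{\kappa^2s^{-\kappa}\log(1/s)\}^l/l!$, which is summable. So all the routines terminate, with expected cost bounded uniformly in $t$.

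Let $p(t)$ be the success probability of \textsc{Coin}$(t)$. Then \textsc{Follow} has hazard $\kappa\mu(t)p(t)r(t)$, which is of the form (\ref{eq:cox}). Let $\bar R(t)$ be the mean of $R(t)$ among survivors under this hazard. A round of \textsc{Coin} succeeds with probability $1/\kappa$ and fails with probability $\bar R(t)-1/\kappa$, so $p=1/(\kappa\bar R)$. The marginal hazard is therefore $\kappa\mu p\bar R=\mu$. Exactness follows from the uniqueness in Theorem \ref{th:link}(b).

Let $C(t)$ be the expected number of paths used by \textsc{Survivor}$(t)$. Then \textsc{Coin}$(t)$ uses $(1-1/\kappa)C(t)/\bar R(t)$ paths on average. A trial within \textsc{Survivor} calls \textsc{Coin} at mean rate $\kappa\mu S\bar R$, so
\[
S(t)C(t)=1+(\kappa-1)\int_0^t\mu(u)S(u)C(u)\,du .
\]
Hence $C=S^{-\kappa}$. As $r\le1$ and $\bar R\ge1/\kappa$, we obtain $EN\le\kappa(\kappa-1)\int_0^{K+1}\mu S^{-\kappa}\,du=(\kappa-1)(s^{-\kappa}-1)$.
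\end{proof}

\subsection{A matching algorithm for arbitrary relative risks}

When nothing is known about the tails, Theorem \ref{th:cox}(a) rules out having both models hold exactly. The MSM alone can still be made exact, at a fixed cost. We apply the permutational algorithm \citep{MA,SA} within a set of individuals matched on treatment. Such matched sets are also used by \citet{SK}. Fix any $m\ge2$.
\begin{enumerate}
\item Generate the individual's $(U,\bar L_K,\bar A_K)$, and $m-1$ further paths under $\bar a=\bar A_K$.
\item Generate $m$ independent times with survivor function $S$, censored at $K+1$.
\item Take the uncensored times in increasing order. Give each time $t$ to one of the paths that has no time yet, chosen with probability proportional to $R(t)$. Censor the remaining paths.
\item Keep only the data of the original individual.
\end{enumerate}

\begin{proposition}
For every $m\ge2$ and every distribution of $R$, these data satisfy sequential exchangeability and follow the target MSM exactly.
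\end{proposition}

\begin{proof}
While $j$ paths remain, the next event occurs at rate $j\mu(t)$. The construction can therefore be run forwards in time, using at time $t$ only treatments given before $t$. The additional paths are then unobserved variables that respond to treatment. Each $A_k$ is generated from the individual's observed past and independent noise, which gives sequential exchangeability. Under an intervention setting treatment to $\bar a$, the $m$ paths are independent and identically distributed, and step 3 treats them symmetrically. The assigned times are thus exchangeable, and they are a rearrangement of an independent sample from $S$. Each of them has survivor function $S$.
\end{proof}

Given the history of the matched set, the individual's hazard is $\mu(t)r(t)$ divided by the average of $R(t)$ over the remaining paths. This is an empirical version of (\ref{eq:base}), so the conditional model (\ref{eq:cox}) does not in general hold exactly for this algorithm.

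\section{Illustration}\label{sec:ill}

Take the covariate and treatment models of \citet[Section 5]{Keogh}, in which $K=4$ and the covariate is a Gaussian autoregression affected by treatment and by $U$. Prescribe the Cox MSM $\mu(t)=0.1\exp(\beta a_k)$ for $k<t\le k+1$, with $\beta\le0$. Let $R_k$ be $\exp(0.5L_k+U)$ truncated to $[e^{-1},e]$. Then $\kappa=e^2$ and $s\ge e^{-1/2}$, so the algorithm of Section \ref{sec:rec} uses at most 251 further paths per individual on average.

The resulting MSM involves current treatment only, and its log hazard ratio is exactly $\beta$. The conditional hazard involves the covariate history only through $L_k$. When $\beta=0$ all static regimes have the same survival curve, although treatment affects the covariate and the covariate affects the hazard. No auxiliary simulation is needed to find the true values.

Without the truncation an exact sampler still exists, because Gaussian tail bounds define a tight class. By Corollary \ref{cor}, a sampler that relies only on those bounds cannot have finite expected cost throughout the class.

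\section{Discussion}\label{sec:disc}

Collapsibility was the reason for preferring additive hazards in the simulation method of \citet{Keogh}. Once the baseline may depend on treatment history, collapsibility is no longer needed. The Cox model is then compatible with more MSMs than the additive model, because it has no non-negativity constraint to satisfy. A g-formula analysis of the simulated data should allow for this dependence in the baseline, and for $U$ when it is present.

The results have some limits. The lower bounds concern procedures that learn about the covariates by simulating paths, and do not prevent faster methods when the required expectations are known in closed form. The order $\kappa^2$ is optimal for the least favourable individual, and we have not determined the optimal cost averaged over individuals. We do not claim that the powers of $K+1$ and $s$ are sharp. Our bounds count paths rather than arithmetic operations, and we have not compared running times with those of the copula methods.

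\begin{thebibliography}{99}
\bibitem[Chassagneux et al.(2022)]{CST} Chassagneux, J.-F., Szpruch, L. and Tse, A. (2022). Weak quantitative propagation of chaos via differential calculus on the space of measures. \emph{Annals of Applied Probability} 32, 1929--1969.
\bibitem[Ettinger et al.(2018)]{EHW} Ettinger, B., Hening, A. and Wong, T. K. (2018). The inverse first passage time problem for killed Brownian motion. arXiv:1807.05438.
\bibitem[Evans and Didelez(2024)]{ED} Evans, R. J. and Didelez, V. (2024). Parameterizing and simulating from causal models. \emph{Journal of the Royal Statistical Society B} 86, 535--568.
\bibitem[Gon\c{c}alves et al.(2017)]{GLR} Gon\c{c}alves, F. B., {\L}atuszy\'nski, K. and Roberts, G. O. (2017). Barker's algorithm for Bayesian inference with intractable likelihoods. \emph{Brazilian Journal of Probability and Statistics} 31, 732--745.
\bibitem[Havercroft and Didelez(2012)]{HD} Havercroft, W. G. and Didelez, V. (2012). Simulating from marginal structural models with time-dependent confounding. \emph{Statistics in Medicine} 31, 4190--4206.
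\bibitem[Heagerty(1999)]{Heagerty} Heagerty, P. J. (1999). Marginally specified logistic-normal models for longitudinal binary data. \emph{Biometrics} 55, 688--698.
\bibitem[Huber(2016)]{Huber} Huber, M. (2016). Nearly optimal Bernoulli factories for linear functions. \emph{Combinatorics, Probability and Computing} 25, 577--591.
\bibitem[Kaufmann et al.(2016)]{KCG} Kaufmann, E., Capp\'e, O. and Garivier, A. (2016). On the complexity of best-arm identification in multi-armed bandit models. \emph{Journal of Machine Learning Research} 17, 1--42.
\bibitem[Keane and O'Brien(1994)]{KO} Keane, M. S. and O'Brien, G. L. (1994). A Bernoulli factory. \emph{ACM Transactions on Modeling and Computer Simulation} 4, 213--219.
\bibitem[Keogh et al.(2021)]{Keogh} Keogh, R. H., Seaman, S. R., Gran, J. M. and Vansteelandt, S. (2021). Simulating longitudinal data from marginal structural models using the additive hazard model. \emph{Biometrical Journal} 63, 1526--1541. arXiv:2002.03678.
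\bibitem[Lin et al.(2025)]{Lin} Lin, X., de Vassimon Manela, D., Mathis, C., Tarp, J. M. and Evans, R. J. (2025). Exact simulation of longitudinal data from marginal structural models. arXiv:2502.07991.
\bibitem[MacKenzie and Abrahamowicz(2002)]{MA} MacKenzie, T. and Abrahamowicz, M. (2002). Marginal and hazard ratio specific random data generation: applications to semi-parametric bootstrapping. \emph{Statistics and Computing} 12, 245--252.
\bibitem[Martinussen and Vansteelandt(2013)]{MV} Martinussen, T. and Vansteelandt, S. (2013). On collapsibility and confounding bias in Cox and Aalen regression models. \emph{Lifetime Data Analysis} 19, 279--296.
\bibitem[Nacu and Peres(2005)]{NP} Nacu, \c{S}. and Peres, Y. (2005). Fast simulation of new coins from old. \emph{Annals of Applied Probability} 15, 93--115.
\bibitem[Paes Leme and Schneider(2022)]{PS} Paes Leme, R. and Schneider, J. (2022). Multiparameter Bernoulli factories. arXiv:2202.07216.
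\bibitem[Robins(1986)]{Robins} Robins, J. M. (1986). A new approach to causal inference in mortality studies with a sustained exposure period. \emph{Mathematical Modelling} 7, 1393--1512.
\bibitem[Seaman(2025)]{Seaman} Seaman, S. R. (2025). Simulating from marginal structural models for hazards, cause-specific hazards and subdistribution hazards using general copulas. arXiv:2508.15145.
\bibitem[Seaman and Keogh(2024)]{SK} Seaman, S. R. and Keogh, R. H. (2024). Simulating data from marginal structural models for a survival time outcome. \emph{Biometrical Journal} 66. arXiv:2309.05025.
\bibitem[Sylvestre and Abrahamowicz(2008)]{SA} Sylvestre, M.-P. and Abrahamowicz, M. (2008). Comparison of algorithms to generate event times conditional on time-dependent covariates. \emph{Statistics in Medicine} 27, 2618--2634.
\bibitem[Young and Tchetgen Tchetgen(2014)]{YT} Young, J. G. and Tchetgen Tchetgen, E. J. (2014). Simulation from a known Cox MSM using standard parametric models for the g-formula. \emph{Statistics in Medicine} 33, 1001--1014.
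\end{thebibliography}

\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\theequation}{A\arabic{equation}}
\begin{center}{\LARGE Supplementary materials}\end{center}

\section{Sampling from a density that depends on an unknown distribution}\label{A1}

Let $\cC$ be a convex set of probability measures on a Polish space. Let $\|\cdot\|$ be the total variation norm on complex measures, so that $\cC$ has diameter at most 2. Let $f_\eta$, $\eta\in\cC$, be positive probability densities with respect to a fixed measure. For $0<\rho\le1\le M$, call this family \emph{$(\rho,M)$-regular} if the following hold for each $t$.
\begin{enumerate}
\item[(i)] The map $\eta\mapsto f_\eta(t)$ is weakly continuous.
\item[(ii)] For each $\eta\in\cC$ there is a holomorphic function $F$ on the ball $\{\|\zeta\|<\rho\}$ of complex measures such that $|F|\le Mf_\eta(t)$, and $F(\zeta)=f_{\eta+\zeta}(t)$ whenever $\eta+\zeta\in\cC$.
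\end{enumerate}

\begin{lemma}\label{lem:sample}
Let the family be $(\rho,M)$-regular. Let $\xi_1,\xi_2,\ldots$ be independent, identically distributed random elements of $\cC$ with unknown mean $\nu\in\cC$. Then one can sample exactly from $f_\nu$ using at most $14000\,M\rho^{-2}$ of the $\xi_i$ on average.
\end{lemma}

We replace the unknown measure by observed ones, a small piece at a time. This is Lindeberg's method, as used for functionals of a measure by \citet{CST}. The error made at each step is corrected by occasionally switching to another probability density.

\begin{proof}
Put $m=\lceil6912M\rho^{-2}\rceil$ and $q=1/(24m)$. For $\eta\in\cC$ define
\[
\eta_i=\frac{\xi_1+\cdots+\xi_i}{m}+\Big(1-\frac im\Big)\eta\in\cC,\qquad i=0,\ldots,m .
\]
Thus $\eta_0=\eta$ and $\eta_i=\eta_{i-1}+(\xi_i-\eta)/m$, and $\eta_m$ does not depend on $\eta$. Let $D^i_\eta$ be the right derivative at $z=0$ of $f_{\eta_{i-1}+z(\xi_i-\eta)}$, and put
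\begin{equation}\label{eq:fi}
f^i_\eta=f_{\eta_i}-q^{-1}\big(f_{\eta_i}-f_{\eta_{i-1}}-D^i_\eta/m\big).
\end{equation}
Once $\xi_1,\ldots,\xi_i$ have been observed, $f^i$ is a known family indexed by $\eta$.

The algorithm is as follows. For $i=1,\ldots,m$, observe $\xi_i$ and, with probability $q$, restart the algorithm with the family $f^i$, the constants $(\rho/2,3M)$ and fresh copies of $\xi$. If there is no restart, return a sample from the known density $f_{\eta_m}$.

\emph{Step 1: $f^i$ is a $(\rho/2,3M)$-regular family of densities.} Fix $\eta$ and $t$. Let $F$ be the extension in (ii) at $\eta_{i-1}$, and put $f_*=f_{\eta_{i-1}}(t)$. For $\|\zeta\|<\rho/2$ define
\[
\psi_\zeta(z)=F\Big\{\Big(1-\frac{i-1}m\Big)\zeta+z(\xi_i-\eta-\zeta)\Big\}.
\]
As $\|\xi_i-\eta-\zeta\|\le3$, this is holomorphic for $|z|<\rho/6$ and bounded by $Mf_*$. Put $x=6/(m\rho)\le1/2$. Cauchy's estimates give
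\begin{align*}
|\psi_\zeta(1/m)-\psi_\zeta(0)|&\le2xMf_*\le f_*/4,\\
q^{-1}|\psi_\zeta(1/m)-\psi_\zeta(0)-\psi_\zeta'(0)/m|&\le 48mx^2Mf_*=\frac{1728Mf_*}{m\rho^2}\le f_*/4 .
\end{align*}
Taking $\zeta=0$ shows that $f^i_\eta(t)\ge f_*/2>0$. The function
\[
\zeta\mapsto\psi_\zeta(1/m)-q^{-1}\{\psi_\zeta(1/m)-\psi_\zeta(0)-\psi_\zeta'(0)/m\}
\]
is holomorphic, and equals $f^i_{\eta+\zeta}(t)$ when $\eta+\zeta\in\cC$. Its modulus is at most $(M+1/4)f_*\le3Mf^i_\eta(t)$. This proves (ii).

Cauchy's estimates also show that the difference quotients defining $D^i_\eta(t)$ are bounded by a constant times $f_*$, and differ from $D^i_\eta(t)$ by at most a constant times $zf_*$. By dominated convergence $D^i_\eta$ integrates to zero, so $f^i_\eta$ integrates to one. The convergence of the quotients is locally uniform, so $D^i_\eta(t)$ is weakly continuous in $(\eta,\xi_i)$. This proves (i).

\emph{Step 2: the output has density $f_\nu$.} Take $\eta=\nu$ and fix $t$ and $\xi_1,\ldots,\xi_{i-1}$. As a function of $\xi_i$, the derivative $D^i_\nu(t)=F'(0)(\xi_i-\nu)$ is bounded, affine and weakly continuous, and it vanishes at $\xi_i=\nu$. Averages of independent copies of $\xi_i$ converge weakly to $\nu$ almost surely. The law of large numbers therefore shows that $D^i_\nu(t)$ has conditional mean zero. By (\ref{eq:fi}),
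\[
E\{(1-q)f_{\nu_i}+qf^i_\nu\mid\xi_1,\ldots,\xi_{i-1}\}=f_{\nu_{i-1}},
\]
and hence
\[
f_\nu=(1-q)^mEf_{\nu_m}+\sum_{i=1}^mq(1-q)^{i-1}Ef^i_\nu .
\]
The first term is the contribution of a return without restart. Apply the same identity to each restarted family. After $l$ rounds, $f_\nu$ equals the sub-density of the outputs returned so far plus a non-negative remainder. The mass of the remainder is the probability of $l$ restarts, which is at most $(mq)^l=24^{-l}$. Letting $l\to\infty$ proves exactness.

\emph{Step 3: cost.} Each restart multiplies $M\rho^{-2}$ by 12. The expected number of observations is therefore at most $\sum_{l\ge0}24^{-l}12^l\,6913M\rho^{-2}<14000M\rho^{-2}$.
\end{proof}

If the $\xi_i$ have finite support, the algorithm needs $f$ and its directional derivatives only at finitely supported measures.

\section{The conditional Cox density: proof of Theorem \ref{th:cox}(b)}\label{A2}

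Multiplying all relative risks by a constant does not change the distribution of $T$, so take $h=1$. Use as reference measure $\mu(t)\,dt$ together with a unit mass representing censoring. By Theorem \ref{th:link}, the density to be sampled is
\begin{equation}\label{eq:dens}
f_\nu(t)=\frac{r_kS(t)}{\nu\{R_kW_k(\theta)\}}\exp\Big(-\sum_{j\le k}\theta_jr_j\Big),\qquad k<t\le k+1,
\end{equation}
where $\theta=\theta(t,\nu)$. At the censoring point it is the exponential factor alone, with $t=K+1$. Write $n=K+1$.

\begin{lemma}\label{lem:reg}
Let $\cC$ be a convex set of distributions on $(0,1]^{n}$ and let $r\in(0,1]^n$. Suppose that $d_j=\nu[R_jW_j\{\theta(t,\nu)\}]\ge d>0$ for all $\nu\in\cC$, all $t$ and all $j<t$. Then (\ref{eq:dens}) is $(\rho,2)$-regular, with $\rho=d/(40n^2)$.
\end{lemma}

\begin{proof}
Condition (i) follows from Lemma \ref{lem:cont}. For (ii), fix $\nu$ and $t\in(k,k+1]$, and write $W_j=W_j(\theta)$. For vectors indexed by $0,\ldots,k$ put
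\[
|z|_*=\sum_jd_j|z_j|,\qquad V(y)=\sum_j|y_j-y_{j-1}|,\quad\text{where } y_{-1}=0 .
\]

\emph{Step 1: the inverse Jacobian.} Let $J_{ji}=\nu(R_iW_j)$ for $i\le j$, and $J_{ji}=0$ otherwise. If $Jz=y$, then
\[
y_j-y_{j-1}=d_jz_j-\sum_{i<j}Q_{ji}\,d_iz_i,\qquad Q_{ji}=\frac{J_{j-1,i}-J_{ji}}{d_i}\quad(i<j).
\]
Since $W_j$ is non-increasing in $j$, the strictly lower triangular matrix $Q$ is non-negative and has column sums at most one. So $(I-Q)^{-1}=I+Q+\cdots+Q^k$ has $\ell_1$ operator norm at most $n$, and
\begin{equation}\label{eq:inv}
|J^{-1}y|_*\le nV(y).
\end{equation}

\emph{Step 2: a contraction.} Let $W(\cdot)$ be the vector with entries $W_j(\cdot)$. For a complex measure $\zeta$ with $\|\zeta\|<\rho$, define
\[
\Phi(z)=z+J^{-1}\big[(\nu+\zeta)\{W(\theta+z)\}-\nu\{W(\theta)\}\big]
\]
on the complex ball $|z|_*\le4n\rho$. On this ball $\sum_j|z_j|\le b$, where $b=1/(10n)$. Put $Z_j=\sum_{i\le j}z_iR_i$. Then
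\[
|e^{-Z_j}|\le e^b<1.11,\qquad|1-e^{-Z_j}|\le be^b,\qquad\sum_{j\ge1}|e^{-Z_j}-e^{-Z_{j-1}}|\le be^b .
\]
We have $\partial\Phi/\partial z_i=J^{-1}y^{(i)}$, where
\[
y^{(i)}_j=I(j\ge i)\big[\nu\{R_iW_j(1-e^{-Z_j})\}-\zeta(R_iW_je^{-Z_j})\big].
\]
The sequence $u_j=I(j\ge i)W_j$ has maximum $W_i$ and satisfies $V(u)\le2W_i$. For any sequence $v$,
\[
V(uv)\le V(u)\max_j|v_j|+\max_j|u_j|\sum_{j\ge1}|v_j-v_{j-1}| .
\]
Applying this under each integral gives
\[
V(y^{(i)})\le3be^bd_i+(2+b)e^b\rho\le\frac{0.34\,d_i}{n}+\frac{0.06\,d_i}{n}<\frac{d_i}{2n}.
\]
By (\ref{eq:inv}), $\Phi$ has Lipschitz constant at most $1/2$ in the norm $|\cdot|_*$. Also $|\Phi(0)|_*\le nV[\zeta\{W(\theta)\}]\le2n\rho$. Hence $\Phi$ maps the ball into itself, and its iterates from zero converge to a fixed point $z(\zeta)$. The iterates are holomorphic in $\zeta$ and converge uniformly, so $z(\zeta)$ is holomorphic.

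If $\nu+\zeta\in\cC$, the iterates are real, and $\theta+z(\zeta)$ solves (\ref{eq:theta}) for $\nu+\zeta$. The left side of equation $j$ is strictly decreasing in $\theta_j$ on the whole real line, so the real solution is unique. Thus $\theta+z(\zeta)=\theta(t,\nu+\zeta)$.

\emph{Step 3: the density.} Substitute $\nu+\zeta$ and $\theta+z(\zeta)$ in (\ref{eq:dens}). The modulus of the exponential factor is multiplied by at most $e^b<1.11$. The denominator differs from $d_k$ by at most $be^bd_k+e^b\rho<0.14\,d_k$. The result is a holomorphic extension bounded by $(1.11/0.86)f_\nu(t)<2f_\nu(t)$. The censoring point is covered by the bound on the exponential factor.
\end{proof}

Suppose first that all relative risks lie in $[1/\kappa,1]$. Let $\cC$ consist of all distributions on $[1/\kappa,1]^n$, and let $\xi_i$ be the point mass at a simulated $R$. Since $\nu(W_j)\ge s$, we may take $d=s/\kappa$. Lemmas \ref{lem:sample} and \ref{lem:reg} then give an exact sampler with $EN\le c\,n^4\kappa^2s^{-2}$.

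In the general case put $B=\{\min_jR_j<1/\kappa\}$ and $p=\nu(B)\le s/4$. Let $\cC$ consist of the distributions on $(0,1]^n$ that give $B$ probability at most $s/2$. On $\cC$ we have $d_j\ge\{\nu(W_j)-s/2\}/\kappa$, so we may take $d=s/(2\kappa)$. Generate $\xi$ as follows.
\begin{enumerate}
\item Draw $X$ from $\nu(\cdot\mid B^c)$ by rejection.
\item Generate a $(2p/s)$-coin by (H), with $\epsilon=1/2$. If it fails, let $\xi$ be the point mass at $X$.
\item If it succeeds, draw $X'$ from $\nu(\cdot\mid B)$ by rejection. Let $\xi$ give mass $1-s/2$ to $X$ and mass $s/2$ to $X'$.
\end{enumerate}
Then $\xi\in\cC$ and $E\xi=(1-p)\nu(\cdot\mid B^c)+p\,\nu(\cdot\mid B)=\nu$. The three steps use on average at most $4/3$, $38/s$ and $2/s$ paths respectively. The two lemmas and Wald's identity give $EN\le c\,n^4\kappa^2s^{-3}$, after enlarging $c$. \qed

\section{Tight classes: existence in Theorem \ref{th:cox}(a)}\label{A3}

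Choose $\ell>0$ such that $\nu(\min_jR_j<\ell)\le s/2$ for all $\nu\in\cP$. Then $\nu(R_kW_k)\ge\ell\{S(t)-s/2\}\ge\ell S(t)/2$, so
\[
p(t,\nu)=\frac{\ell S(t)}{4\,\nu\{R_kW_k(\theta)\}}\le\frac12 .
\]
Generate a Poisson process of rate $4r_k\mu(t)/\ell$ and retain each point with probability $p(t,\nu)$. By (\ref{eq:base}), the first retained point has the required hazard. Almost surely there are finitely many points, and each satisfies $S(t)<S(k)$. The set of such $t$ in $(k,k+1]$ is a countable union of compact intervals. It therefore suffices to construct a $p(t,\nu)$-coin for $t$ in one such interval $H$. We do this by successive approximation, in the spirit of \citet{KO}.

The closure of $\cP$ is compact by Prokhorov's theorem. By Lemma \ref{lem:cont}, $p$ is continuous and positive, so $2\epsilon\le p\le1/2$ on $H\times\cP$ for some $\epsilon\in(0,1/4]$. Let $\hat\nu_m$ be the empirical distribution of $m$ paths. Then
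\[
E\min\{p(t,\hat\nu_m),1\}\to p(t,\nu)\quad\text{uniformly on }H\times\cP .
\]
Indeed, if this failed, it would fail along a sequence with $m\to\infty$ on which $t$ and $\nu$ converge. Along that sequence $\hat\nu_m$ converges weakly in probability to the limit of $\nu$, because averages of bounded continuous functions have variance $O(1/m)$. This contradicts the continuity of $p$.

We can thus choose sample sizes $m_j$, depending only on $H$, $\cP$ and the MSM, for which $p_j=E\min\{p(t,\hat\nu_{m_j}),1\}$ satisfies $|p_j-p|\le\epsilon2^{-j-1}$ for $j\ge1$. A $p_j$-coin can be generated from $m_j$ paths. Define
\[
q_0=\frac{p_1-\epsilon}{1-2\epsilon},\qquad q_j=\frac12+\frac{p_{j+1}-p_j}{2\epsilon2^{-j}}\quad(j\ge1).
\]
Then $q_0$ lies in a known closed subinterval of $(0,1)$, and $q_j\in[1/8,7/8]$ for $j\ge1$. A $q_0$-coin is available by (KO). So is a $q_j$-coin, because $q_j$ is an affine function of $\{p_{j+1}+(1-p_j)\}/2$, for which we have a coin. Finally,
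\[
p=(1-2\epsilon)q_0+\sum_{j\ge1}2\epsilon2^{-j}q_j .
\]
The weights sum to one. Choosing $j$ with these probabilities and tossing a $q_j$-coin gives a $p$-coin. \qed

\section{Lower bounds}\label{A4}

\textbf{Necessity of tightness in Theorem \ref{th:cox}(a).} Suppose that $\cP$ is not tight. Then there are $k$, $\epsilon>0$ and $\nu_l\in\cP$ such that either $\nu_l(R_k>l)\ge\epsilon$ for all $l$, or $\nu_l(R_k<1/l)\ge\epsilon$ for all $l$. Fix $\nu\in\cP$ and an input $r$, and put $\nu_l'=(\nu+\nu_l)/2\in\cP$. Each path from $\nu_l'$ comes from $\nu$ with probability $1/2$. So for any set $\mathcal E$ of outputs, an exact sampler satisfies
\begin{equation}\label{eq:half}
\Pr\nolimits_{\nu_l'}(\mathcal E)\ge E_\nu\{2^{-N}I(\mathcal E)\}.
\end{equation}
The right side does not depend on $l$, and it is positive whenever $\Pr_\nu(\mathcal E)>0$.

Take an MSM whose hazard vanishes outside $(k,k+1]$, and let $\theta_k$ be the solution for $\nu_l'$ at time $k+1$. In the first case choose $s=1-\epsilon/4$. Then $\epsilon/4\ge(\epsilon/2)(1-e^{-l\theta_k})$, so $\theta_k\le(\log2)/l$. The individual's probability of an event tends to zero, contradicting (\ref{eq:half}). In the second case choose $s=\epsilon/4$. Then $\epsilon/4\ge(\epsilon/2)e^{-\theta_k/l}$, so $\theta_k\ge l\log2$. The individual's probability of survival tends to zero, which again contradicts (\ref{eq:half}). \qed

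\textbf{Proof of Theorem \ref{th:cox}(c).} Let $\nu^p=p\delta_1+(1-p)\delta_\kappa$, and let the marginal hazard vanish after time 2. The cumulative baseline hazards $\Theta_j(p)$ at times $j=1,2$ satisfy
\[
pe^{-\Theta_j}+(1-p)e^{-\kappa\Theta_j}=S(j),\qquad
\Theta_j'(p)=\frac{e^{-\Theta_j}-e^{-\kappa\Theta_j}}{pe^{-\Theta_j}+(1-p)\kappa e^{-\kappa\Theta_j}} .
\]
Choose $S(1)$ and $S(2)$ so that $\Theta_1(1/2)=(\log\kappa)/\kappa$ and $\Theta_2(1/2)=(1+\log\kappa)/\kappa$. As $\kappa\to\infty$, we have $s\to1/2$, $\Theta_1'(1/2)\to1$ and $\Theta_2'(1/2)\to2e/(e+1)$. An individual with $r_0=1$ and $r_1=\kappa$ survives with probability $\sigma(p)=\exp\{-\Theta_1-\kappa(\Theta_2-\Theta_1)\}$. Hence
\[
\frac{|\sigma'(1/2)|}{\kappa}\to\frac{e-1}{e(e+1)}>0.169 .
\]
Let $\mathrm{kl}$ denote the Kullback--Leibler divergence between Bernoulli distributions. An almost surely terminating procedure that observes $N$ independent $p$-coins and outputs a $\sigma(p)$-coin satisfies
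\[
(E_{1/2}N)\,\mathrm{kl}(1/2,p)\ge\mathrm{kl}\{\sigma(1/2),\sigma(p)\}
\]
\citep[Lemma 1]{KCG}. By Pinsker's inequality the right side is at least $2\{\sigma(1/2)-\sigma(p)\}^2$. Also $\mathrm{kl}(1/2,p)\sim2(p-1/2)^2$ as $p\to1/2$. Therefore $E_{1/2}N\ge\sigma'(1/2)^2$, which exceeds $\kappa^2/40$ for large $\kappa$. \qed

\textbf{Proof of Theorem \ref{th:cox}(d).} Write $\theta_0(t)=\theta_0(t,\nu)$ for $t\le1$. Choose values $y_1,y_2,\ldots$ as in the hypothesis, with $y_1\theta_0(1)>2$ and $y_{i+1}\ge2y_i$. The intervals
\[
H_i=\{t\le1:\ 1<y_i\theta_0(t)\le2\}
\]
are disjoint. Fix $i$ and put $\nu_\epsilon=(1-\epsilon)\nu+\epsilon\delta_{y_i}$. By convexity this belongs to $\cP$ for all small $\epsilon$.

Run the sampler with the input and the further paths all drawn from $\nu_\epsilon$. The output then has survivor function $S$, just as it does under $\nu$. The event $T\in H_i$ contains two disjoint events. In the first, all $N+1$ paths come from the component $\nu$. In the second, the input comes from the component $\delta_{y_i}$. Hence
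\[
\Pr\nolimits_\nu(T\in H_i)\ge E_\nu\{(1-\epsilon)^{N+1}I(T\in H_i)\}+\epsilon\Pr\nolimits_{\nu_\epsilon}(T\in H_i\mid r_0=y_i).
\]
Since $1-(1-\epsilon)^{N+1}\le\epsilon(N+1)$, it follows that
\[
E_\nu\{(N+1)I(T\in H_i)\}\ge\Pr\nolimits_{\nu_\epsilon}(T\in H_i\mid r_0=y_i).
\]
By Lemma \ref{lem:cont}, the right side tends to $e^{-1}-e^{-2}$ as $\epsilon\to0$. Summing over $i$ gives $E_\nu N=\infty$. \qed

\end{document}
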